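# Class numbers and half integral weight forms under infinitely many local conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a local–global principle for congruences of half integral weight modular forms modulo odd ideals: a congruence on a square class modulo $M$ can be tested at those indices which are norms from a fixed real quadratic field $F$. This gives indivisibility theorems with infinitely many local conditions. For every odd prime $\ell$, infinitely many imaginary and infinitely many real quadratic fields have class number prime to $\ell$ and ramify only at primes that split in $F$. Along a sequence of $X$, more than $X^{1/2-\varepsilon}$ of them have absolute discriminant at most $X$. We prove a similar result for quadratic twists of elliptic curves.

## 1. Introduction and statement of results

### 1.1. Class numbers

Let $h(D)$ be the class number of the quadratic field of discriminant $D$, and let $\ell$ be an odd prime. The Cohen–Lenstra heuristics suggest that the condition $\ell\nmid h(D)$ is independent of the local behavior of the field. Hartung [Ha] proved that it holds for infinitely many $D<0$. Kohnen and Ono [KO] found $\gg\sqrt X/\log X$ such $D$ with $|D|\le X$, and Ono [On] and Byeon [By] treated real fields. Local conditions were added by Bruinier [Br], Wiles [Wi], Beckwith [Be], and Beckwith, Raum and Richter [BRR]. Recent work covers CM extensions [Ho] and ray class groups [LM].

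The generalized Hurwitz class numbers of Pei and Wang [PW], studied by Beckwith and Mono [BM], show how a local condition enters. Their series $\mathscr H_{p,p}$ discards the fields in which $p$ splits, and it has level $4p$. Since each condition puts a prime into the level, the results above prescribe the behavior of only finitely many primes. The remaining prime factors of $D$ are not controlled. For $\ell=3$ they can be controlled by a sieve [BF], but we know of no earlier result of this kind for $\ell\ge5$.

Our first theorem forbids ramification at half of all primes. We measure a set $\mathcal D$ of non-zero integers by the condition
$$\sum_{D\in\mathcal D}|D|^{-s}=\infty\qquad\text{for every } s<\tfrac12. \tag{1.1}$$
Equivalently, for every $\varepsilon>0$ there are arbitrarily large $X$ with $\#\{D\in\mathcal D:|D|\le X\}>X^{1/2-\varepsilon}$.

**Theorem 1.1.** *Let $\ell$ be an odd prime, $F$ a real quadratic field and $S$ a finite set of primes. Consider the fundamental discriminants $D$ such that*

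1. *$\ell\nmid h(D)$,*
2. *every prime in $S$ splits in $\mathbb Q(\sqrt D)$,*
3. *every prime factor of $D$ splits in $F$.*

*Both the set of negative and the set of positive such $D$ satisfy (1.1).*

### 1.2. Half integral weight forms

Ono and Skinner [OS] studied the corresponding problem for cusp forms and Tate–Shafarevich groups, again with finitely many local conditions. Write $E^D$ for the quadratic twist of an elliptic curve $E$.

**Theorem 1.2.** *Let $E/\mathbb Q$ be an elliptic curve without complex multiplication and $F$ a real quadratic field. For all but finitely many primes $\ell$, condition (1.1) holds for the set of fundamental discriminants $D$ such that $E^D(\mathbb Q)$ is finite, $\mathrm{Sha}(E^D)[\ell]=0$, and every prime factor of $D$ splits in $F$.*

Both theorems follow from a result about arbitrary modular forms. We write $n\sim_M n'$ if $nn'$ is the square of a unit modulo $M$.

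**Theorem 1.3.** *Let $f=\sum c(n)q^n\in M_{k+1/2}(N,\chi)$ have coefficients in the ring of integers $\mathcal O$ of a number field, and let $\mathfrak a\subset\mathcal O$ be an ideal of odd norm. Let $F$ be a real quadratic field of discriminant $d$, and let $M$ be a positive multiple of $8Nd\,\mathrm{Nm}(\mathfrak a)$. Let $n_0\geq 1$ be prime to $M$ with $\chi_d(n_0)=1$.*

*(i) Suppose that $c(n)\in\mathfrak a$ for every $n\sim_M n_0$ which is the norm of an ideal of $F$. Then $c(n)\in\mathfrak a$ for every $n\sim_M n_0$.*

*(ii) Suppose that $c(n_0)\notin\mathfrak a$ and that $n_0$ is not a square. Let $\mathcal D$ be the set of square-free $D\ge1$ such that $D\sim_M n_0$, every prime factor of $D$ splits in $F$, and $c(Dm^2)\notin\mathfrak a$ for some $m$ prime to $M$. Then $\mathcal D$ satisfies (1.1).*

*Remarks.*

1. The form $f$ need not be cuspidal or a Hecke eigenform.
2. Both hypotheses on $n_0$ are needed. Every $D\in\mathcal D$ has $\chi_d(n_0)=\chi_d(D)=1$, and the theta function shows that (ii) can fail if $n_0$ is a square.
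3. Condition (1.1) gives the exponent of Kohnen and Ono only along a sequence of $X$. We do not prove a power lower bound for all $X$, and the method does not apply to imaginary $F$.

### 1.3. Examples

1. Take $F=\mathbb Q(\sqrt5)$. For every odd prime $\ell$, there are infinitely many $D$ of each sign with $\ell\nmid h(D)$ whose prime factors are all $\equiv\pm1\pmod 5$.
2. By [BM], we have $3\mathscr H_{5,5}=1+2q^3+6q^7+\cdots$. Take $F=\mathbb Q(\sqrt2)$, $n_0=7$ and $\ell\nmid42$. Theorem 1.3 gives infinitely many $D<0$ with $\ell\nmid h(D)$ and $\chi_D(5)=-1$ whose prime factors are all $\equiv\pm1\pmod8$.

### 1.4. Outline of the paper

As in [OS] and [BGS], we multiply $f$ by a theta function and use Galois representations in integral weight. The additional step is to use only square indices. The coefficient of $q^{y^2}$ in $f(\tau)\theta(d\tau)$ is $\sum_t c(y^2-dt^2)$, which involves only norms from $F$.

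Section 2 collects known results. Section 3 shows that square indices suffice to detect non-vanishing in integral weight. Section 4 proves Theorem 1.3, using Hartung's device of inert primes to force new discriminants. Section 5 deduces Theorems 1.1 and 1.2, and Section 6 lists some questions.

## Notation

- $q=e^{2\pi i\tau}$ and $\theta(\tau)=\sum_{t\in\mathbb Z}q^{t^2}$.
- $\chi_D=\left(\frac D\cdot\right)$ is the Kronecker symbol and $v_\ell$ is the $\ell$-adic valuation.
- $M_\kappa(N,\psi)$ is the space of holomorphic modular forms of weight $\kappa$ and character $\psi$ on $\Gamma_0(N)$. We enlarge $\mathcal O$ so that it contains the values of all characters that occur.
- $\mathcal G_M$ is the Galois group over $\mathbb Q$ of the maximal extension unramified outside $M\infty$.
- $\mathrm{Cl}_K$ and $h_K$ are the class group and class number of $K$.

## 2. Preliminaries

### 2.1. Forms of half integral weight

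Let $8\mid M$ and $f=\sum c(n)q^n\in M_{k+1/2}(N,\chi)$. The series $\sum_{n\sim_M n_0}c(n)q^n$ is a linear combination of twists of $f$ by real characters modulo $M$. It is therefore a modular form with the same weight and character, and its level divides a power of $NM$ [Sh]. The relation $\sim_M$ does not change if $M$ is replaced by a power of $M$.

### 2.2. Work of Cohen and of Pei and Wang

For an odd prime $p$, the series $12\mathscr H_{p,p}$ belongs to $M_{3/2}(4p)$ and has integer coefficients [PW, BM]. If $D<-4$ is fundamental, its coefficient at $|D|$ is
$$12\,(1-\chi_D(p))\,h(D), \tag{2.1}$$
and its coefficient at $|D|m^2$ is an integer multiple of (2.1).

For even $k\ge2$, Cohen's series $\sum H(k,n)q^n\in M_{k+1/2}(4)$ has rational coefficients with bounded denominators [Co]. If $D>0$ is fundamental or $D=1$, then
$$H(k,Dm^2)=L(1-k,\chi_D)\sum_{a\mid m}\mu(a)\chi_D(a)a^{k-1}\sigma_{2k-1}(m/a). \tag{2.2}$$

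### 2.3. Galois representations

Let $\kappa\ge1$ be an integer and $G=\sum a(n)q^n\in M_\kappa(N,\psi)$ a form with coefficients in $\mathcal O$. Let $\lambda$ be a prime of $\mathcal O$ above an odd prime $\ell$, and let $M$ be divisible by every prime factor of $N\ell$. Let $R$ be the ring of integers of the unramified quadratic extension of $\operatorname{Frac}(\mathcal O_\lambda)$. Every unit of $\mathcal O_\lambda$ is a square in $R$.

Let $\Lambda$ be the module of forms in $M_\kappa(N,\psi)$ with coefficients in $\mathcal O$. Let $\mathbb T$ be the $R$-algebra of endomorphisms of $\Lambda\otimes R$ generated by the Hecke operators $T_p$, $p\nmid M$. It is a finite free $R$-module, so its submodules are closed. The first Fourier coefficient of $G|T$ defines an $R$-linear map
$$\phi:\mathbb T\to R,\qquad \phi(T_n)=a(n)\quad\text{for }\gcd(n,M)=1.$$

The $T_p$ are simultaneously diagonalizable, so $\mathbb T$ embeds in a finite product $A$ of $\ell$-adic fields. Each system of eigenvalues has a Galois representation, by Deligne and Deligne–Serre [DS] for cusp forms and as a sum of two characters for Eisenstein series. Their product is a continuous map $\rho:\mathcal G_M\to\mathrm{GL}_2(A)$ with
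$$\operatorname{tr}\rho(\mathrm{Frob}_p)=T_p,\qquad \det\rho(\mathrm{Frob}_p)=\psi(p)p^{\kappa-1}\qquad(p\nmid M).$$
By Chebotarev's theorem, $\operatorname{tr}\rho$ takes values in $\mathbb T$ and $\det\rho$ takes values in $\mathcal O_\lambda^\times$. Modulo any power of $\lambda$, both factor through a finite quotient of $\mathcal G_M$.

### 2.4. Ideals in a given class

Let $K$ be an imaginary quadratic field of discriminant $-\Delta$. Genus theory and Siegel's theorem give
$$|\mathrm{Cl}_K[2]|\ll_\varepsilon\Delta^\varepsilon,\qquad h_K\gg_\varepsilon\Delta^{1/2-\varepsilon}. \tag{2.3}$$
For each ideal class $C$, we have
$$\#\{p\le x: p\text{ is the norm of an ideal in }C\}\ll\frac{x}{h_K\log x}\qquad(x\ge\Delta^3), \tag{2.4}$$
$$\#\{\mathfrak z\in C:\mathrm{Nm}(\mathfrak z)\le x\text{ and }\mathrm{Nm}(\mathfrak z)\text{ is square-free}\}\ll 1+x/\sqrt\Delta, \tag{2.5}$$
with absolute implied constants. The first bound is Zaman's [Za, Theorem 1.1]. For the second, count coprime pairs $(u,v)$ with $au^2+buv+cv^2\le x$, where the form corresponds to $C$ and is reduced. Two pairs at most have $v=0$, and there are none unless $x\ge a$. The others have $0<|v|\le2\sqrt{ax/\Delta}$, with at most $3\sqrt{x/a}$ choices of $u$ for each $v$.

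## 3. Coefficients at square indices

### 3.1. A lemma on traces

The next lemma is a version over $\mathbb Z[1/2]$ of a fact from the invariant theory of $\mathrm{PSL}_2$; compare Heusener and Porti [HP]. We write $\Gamma^2$ for the subgroup generated by the squares in a group $\Gamma$.

**Lemma 3.1.** *Let $A$ be a commutative ring and $\Gamma\subset\mathrm{SL}_2(A)$ a subgroup. Let $B\subset A$ be a subring containing $1/2$ and $\operatorname{tr}(\gamma)^2$ for all $\gamma\in\Gamma$. If $\gamma_1,\dots,\gamma_n\in\Gamma$ and $\gamma_1\cdots\gamma_n\in\pm\Gamma^2$, then $\operatorname{tr}(\gamma_1)\cdots\operatorname{tr}(\gamma_n)\in B$.*

*Proof.* We first show that
$$\operatorname{tr}(x)\operatorname{tr}(y)\operatorname{tr}(z)\operatorname{tr}(xyz)\in B\qquad(x,y,z\in\Gamma). \tag{3.1}$$
Write $x=\xi+x_0$, $y=\eta+y_0$ and $z=\zeta+z_0$, where $\xi,\eta,\zeta$ are scalars and $x_0,y_0,z_0$ have trace zero. Then $\xi^2,\eta^2,\zeta^2\in B$, and inversion changes the sign of the trace zero part. For signs $\epsilon_i=\pm1$, we get
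$$\operatorname{tr}(x^{\epsilon_1}y^{\epsilon_2}z^{\epsilon_3})=P+\epsilon_2\epsilon_3Q_1+\epsilon_1\epsilon_3Q_2+\epsilon_1\epsilon_2Q_3+\epsilon_1\epsilon_2\epsilon_3W,$$
where
$$P=2\xi\eta\zeta,\quad Q_1=\xi\operatorname{tr}(y_0z_0),\quad Q_2=\eta\operatorname{tr}(x_0z_0),\quad Q_3=\zeta\operatorname{tr}(x_0y_0),\quad W=\operatorname{tr}(x_0y_0z_0).$$
Square this identity, multiply by $\epsilon_1\epsilon_2\epsilon_3$ and sum over all signs. This gives $16PW\in B$. Next,
$$8\eta\zeta\operatorname{tr}(y_0z_0)=\operatorname{tr}(yz)^2-\operatorname{tr}(yz^{-1})^2\in B,$$
so $PQ_1\in B$, and likewise $PQ_2,PQ_3\in B$. Since also $P^2\in B$, we have $P\operatorname{tr}(xyz)\in B$. This is (3.1).

By Cayley–Hamilton, $x^2=\operatorname{tr}(x)x-1$. Expanding, and applying (3.1) with some of the matrices equal to $1$, shows that $\operatorname{tr}(x^2y^2z^2)\in B$.

For four matrices $x_i\in\mathrm{SL}_2(A)$, put $t_{ij\dots}=\operatorname{tr}(x_ix_j\cdots)$. Vogt's identity (see [Go]) states that
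$$\begin{aligned}2t_{1234}={}&t_1t_2t_3t_4+t_1t_{234}+t_2t_{134}+t_3t_{124}+t_4t_{123}+t_{12}t_{34}+t_{14}t_{23}-t_{13}t_{24}\\&-t_1t_2t_{34}-t_3t_4t_{12}-t_1t_4t_{23}-t_2t_3t_{14}.\end{aligned}$$
Given a product of at least four squares, take $x_1,x_2,x_3$ to be the first three and $x_4$ the product of the rest. Every trace on the right involves fewer squares. By induction, $\operatorname{tr}(\gamma)\in B$ for all $\gamma\in\pm\Gamma^2$.

Finally, the identity $\operatorname{tr}(x)\operatorname{tr}(y)=\operatorname{tr}(xy)+\operatorname{tr}(xy^{-1})$ writes $\prod\operatorname{tr}(\gamma_i)$ as the sum of the traces of the words $\gamma_1\gamma_2^{\pm1}\cdots\gamma_n^{\pm1}$. These words lie in $\pm\Gamma^2$, because $\Gamma/\Gamma^2$ has exponent dividing two. ∎

### 3.2. Application to forms of integral weight

**Proposition 3.2.** *Let $G=\sum a(n)q^n\in M_\kappa(N,\psi)$ have integral weight $\kappa\geq1$ and coefficients in $\mathcal O$. Let $\mathfrak a$ have odd norm, and let $M$ be divisible by $8$ and by every prime factor of $N\,\mathrm{Nm}(\mathfrak a)$. Suppose that $a(n)\notin\mathfrak a$ for some $n\sim_M1$.*

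*Then there are a finite Galois extension $L/\mathbb Q$ unramified outside $M\infty$, an integer $j\ge0$, and $\sigma_1,\dots,\sigma_j\in\mathrm{Gal}(L/\mathbb Q)$ with the following property. If $p_1,\dots,p_j\nmid M$ are distinct primes and $\mathrm{Frob}_{p_i}$ is conjugate to $\sigma_i$ for each $i$, then*
$$a(p_1^2\cdots p_j^2)\notin\mathfrak a.$$

*Proof.* Choose a prime power $\lambda^e\mid\mathfrak a$ with $a(n)\notin\lambda^e$, and use the notation of Subsection 2.3. Put
$$u(\sigma)=(\operatorname{tr}\rho(\sigma))^2-\det\rho(\sigma),$$
so that $u(\mathrm{Frob}_p)=T_{p^2}$. Let $B\subset\mathbb T$ be the $R$-algebra generated by all $u(\sigma)$.

We claim that $\prod_i\operatorname{tr}\rho(g_i)\in B$ whenever $\prod_i g_i$ is killed by every continuous quadratic character of $\mathcal G_M$. Let
$$\Gamma=R^\times\rho(\mathcal G_M)\cap\mathrm{SL}_2(A).$$
Every $\rho(g)$ is a unit of $R$ times an element of $\Gamma$, and $B$ contains $\operatorname{tr}(\gamma)^2$ for all $\gamma\in\Gamma$. If $\prod g_i$ is a product of squares, then the corresponding product in $\Gamma$ lies in $\pm\Gamma^2$, and Lemma 3.1 proves the claim. The products of squares are dense in the common kernel of the quadratic characters. Since $B$ is closed, the general case follows by varying $g_1$.

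Each $T_{p^\nu}$ is an $R$-linear combination of the powers $T_p^i$ with $i\equiv\nu\pmod2$. Hence $T_n$ is an $R$-linear combination of monomials $\prod_pT_p^{i_p}$ with $\prod_pp^{i_p}\sim_M1$. Every quadratic character of $\mathcal G_M$ is a Dirichlet character modulo $M$, so it kills $\prod_p\mathrm{Frob}_p^{i_p}$. The claim now gives $T_n\in B$.

The $R$-module $B$ is spanned by the products $u(\sigma_1)\cdots u(\sigma_j)$. Since $\phi(T_n)\notin\lambda^eR$, one of them satisfies
$$\phi\big(u(\sigma_1)\cdots u(\sigma_j)\big)\notin\lambda^eR.$$
Choose $L$ so that the class function $u$ modulo $\lambda^e\mathbb T$ factors through $\mathrm{Gal}(L/\mathbb Q)$. For primes $p_i$ as in the statement,
$$a(p_1^2\cdots p_j^2)=\phi(T_{p_1^2}\cdots T_{p_j^2})\equiv\phi\big(u(\sigma_1)\cdots u(\sigma_j)\big)\not\equiv0\pmod{\lambda^eR}.\qquad∎$$

## 4. Proof of Theorem 1.3

We first note that (ii) implies (i). Suppose that $c(n_1)\notin\mathfrak a$ for some $n_1\sim_Mn_0$. If $n_1$ is a square, then it is the norm of an ideal of $F$. Otherwise (ii) applies to $n_1$. It gives an index $Dm^2\sim_Mn_0$ which is such a norm and has $c(Dm^2)\notin\mathfrak a$. It remains to prove (ii).

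### 4.1. An auxiliary form of integral weight

The field $\mathbb Q(\sqrt{n_0})$ ramifies at a prime not dividing $M$, so it is not contained in the $M$-th cyclotomic field. We can therefore choose a prime $r$ with
$$r\equiv n_0\pmod M,\qquad\left(\frac{n_0}r\right)=-1.$$
Then $\chi_d(r)=1$, so $r$ splits in $F$. Put $b=dM^2$ and
$$G=\sum_\nu a(\nu)q^\nu:=\Big(\sum_{n\sim_{Mr}n_0}c(n)q^{rn}\Big)\Big(\sum_{r\nmid t}q^{bt^2}\Big).$$
The second factor is $\theta(b\tau)-\theta(br^2\tau)$, and both of its terms have character $\chi_d$. Hence $G$ is a modular form of weight $k+1$ with a character, and its level divides a power of $Mr$.

Every exponent $rn+bt^2$ in $G$ is congruent to $n_0n$ modulo $M$ and to $d(Mt)^2$ modulo $r$. It is therefore the square of a unit modulo $Mr$. If $n_1\sim_{Mr}n_0$ is minimal with $c(n_1)\notin\mathfrak a$, then
$$a(rn_1+b)\equiv2c(n_1)\not\equiv0\pmod{\mathfrak a}.$$
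So Proposition 3.2 applies with modulus $Mr$ and gives $L$ and $\sigma_1,\dots,\sigma_j$. We have $j\ge1$ because $a(1)=0$. After enlarging $L$ and lifting the $\sigma_i$, we may assume that $\sqrt{-dr}\in L$.

### 4.2. The discriminants that occur

Let $\mathcal D'=\{D\in\mathcal D:\left(\frac Dr\right)=-1\}$. For $D\in\mathcal D'$, put $K_D=\mathbb Q(\sqrt{-drD})$. The absolute discriminant of $K_D$ lies between $D$ and $4drD$.

Let $\mathcal C_D$ be the set of classes $C\in\mathrm{Cl}_{K_D}$ such that $C^{-2}$ contains an ideal of norm $b$. Then
$$|\mathcal C_D|\le\sigma_0(b)\,|\mathrm{Cl}_{K_D}[2]|. \tag{4.1}$$

**Lemma 4.1.** *Let $p_1,\dots,p_j\nmid Mr$ be distinct primes with $\mathrm{Frob}_{p_i}$ conjugate to $\sigma_i$. Then there are $D\in\mathcal D'$ and a non-empty set $J\subset\{1,\dots,j\}$ such that $z=\prod_{i\in J}p_i$ has the following properties.*

*(a) Every prime factor of $z$ splits in $K_D$.*

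*(b) We have $D\le z^2$, and $z$ is the norm of an ideal whose class lies in $\mathcal C_D$.*

*Proof.* Put $y=p_1\cdots p_j$. Since $a(y^2)\notin\mathfrak a$, there are $t\ne0$ and $n\sim_{Mr}n_0$ with
$$y^2=bt^2+rn,\qquad c(n)\notin\mathfrak a.$$
Write $n=Dm^2$ with $D$ square-free. The number $rn=y^2-d(Mt)^2$ is a norm from $F$, so no inert prime divides $D$. No ramified prime does either, because $d\mid M$. Thus $D\in\mathcal D'$.

Let $w=\gcd(y,t)$. Then $w\mid m$, since $rD$ is square-free. Dividing by $w^2$ gives
$$z^2=bt_1^2+rDm_1^2,\qquad z=y/w,\qquad\gcd(z,bt_1)=1.$$
In particular, $z>1$ and $D\le z^2$.

The algebraic integer $\alpha=bt_1+m_1\sqrt{-brD}\in K_D$ has norm $bz^2$ and trace $2bt_1$. The trace is prime to $z$, so no prime ideal dividing $z$ divides both $\alpha$ and $\bar\alpha$. Hence each $p\mid z$ splits, and exactly one prime above $p$ divides $\alpha$, with exponent two. It follows that $(\alpha)=\mathfrak b\mathfrak z^2$ with $\mathrm{Nm}(\mathfrak b)=b$ and $\mathrm{Nm}(\mathfrak z)=z$. The class of $\mathfrak z$ lies in $\mathcal C_D$. ∎

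### 4.3. Proof of Theorem 1.3 (ii)

Suppose that $\sum_{D\in\mathcal D'}D^{-s}$ converges for some $s<1/2$. Fix $Z\ge1$. Implied constants may depend on $s$, $b$, $r$, $j$ and $L$, but they depend on $Z$ only where indicated.

*Step 1: excluding $D\le Z$.* Let $E$ be the field generated by all $\sqrt D$ with $D\in\mathcal D'$ and $D\le Z$. Every quadratic subfield of $E$ ramifies at a prime not dividing $Mr$, so $E\cap L=\mathbb Q$.

The element $\mathrm{Frob}_r\in\mathrm{Gal}(E/\mathbb Q)$ changes the sign of all these $\sqrt D$. For each $i$, we can therefore choose $\eta_i\in\{1,\mathrm{Frob}_r\}$ such that $(\sigma_i,\eta_i)\in\mathrm{Gal}(LE/\mathbb Q)$ changes the sign of $\sqrt{-drD}$ for all $D\in\mathcal D'$ with $D\le Z$.

Let $\mathcal P_i$ be the set of primes unramified in $LE$ and not dividing $Mr$ whose Frobenius is conjugate to $(\sigma_i,\eta_i)$. These primes are inert in $K_D$ for $D\le Z$. The density of $\mathcal P_i$ satisfies
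$$\delta_i\ge\frac1{[L:\mathbb Q][E:\mathbb Q]}. \tag{4.2}$$

Let $\mathcal N(Y)$ be the number of tuples of distinct primes $p_i\in\mathcal P_i$ with all $p_i\le Y$. Then $\mathcal N(Y)\sim\prod_i(\delta_iY/\log Y)$. Let $\mathcal N_D(Y)$ count those tuples for which Lemma 4.1 (b) holds for $D$ and some non-empty $J$. By part (a), the integer $D$ supplied by the lemma exceeds $Z$. Hence, for large $Y$,
$$1\le\sum_{D\in\mathcal D',\ D>Z}\frac{\mathcal N_D(Y)}{\mathcal N(Y)}. \tag{4.3}$$

*Step 2: a bound for fixed $D$.* We show that
$$\limsup_{Y\to\infty}\frac{\mathcal N_D(Y)}{\mathcal N(Y)}\ll D^{-s}, \tag{4.4}$$
with a constant independent of $Z$.

Write $K=K_D$. Fix $J$, an index $i\in J$, and all the primes except $p_i$. Then $p_i$ is the norm of an ideal in one of at most $2^j|\mathcal C_D|$ classes.

Let $H$ be the Hilbert class field of $K$. If $p\in\mathcal P_i$ is unramified in $H$ and is the norm of an ideal in a given class, then there are at most two possibilities for its Frobenius in $\mathrm{Gal}(EH/\mathbb Q)$. The field $E\cap H$ is abelian over $\mathbb Q$. It therefore lies in the genus field, which has degree $2|\mathrm{Cl}_K[2]|$. By Chebotarev's theorem and (4.2), these primes have density at most
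$$\frac2{[EH:\mathbb Q]}\le\frac{2|\mathrm{Cl}_K[2]|}{h_K[E:\mathbb Q]}\le\frac{2[L:\mathbb Q]\,|\mathrm{Cl}_K[2]|}{h_K}\,\delta_i.$$
Summing over the classes and over $J$, and using (4.1) and (2.3), gives (4.4).

*Step 3: a bound uniform in $D$.* We show that for all sufficiently large $Y$ and all $D\in\mathcal D'$,
$$\frac{\mathcal N_D(Y)}{\mathcal N(Y)}\ll_ZD^{-s}. \tag{4.5}$$

If $D\le Y^{1/4}$, we argue as in Step 2, using (2.4) in place of Chebotarev's theorem.

Suppose that $D>Y^{1/4}$. A set $J$ can contribute only if $D\le Y^{2|J|}$. In that case (2.5) leaves $\ll|\mathcal C_D|\,Y^{|J|}/\sqrt D$ possibilities for $z$. Thus
$$\mathcal N_D(Y)\ll|\mathcal C_D|\,Y^jD^{-1/2}.$$
This gives (4.5), because $\mathcal N(Y)\gg_Z(Y/\log Y)^j$ and $|\mathcal C_D|(\log Y)^j\ll D^{1/2-s}$.

*Step 4: conclusion.* By (4.5) and the assumed convergence, the reverse Fatou lemma applies to (4.3). Together with (4.4), it gives
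$$1\ll\sum_{D\in\mathcal D',\ D>Z}D^{-s},$$
with a constant independent of $Z$. The right side tends to zero as $Z\to\infty$, which is a contradiction. ∎

## 5. Proof of Theorems 1.1 and 1.2

To apply Theorem 1.3, we need one non-zero coefficient in each case. We use the following observation. If $D_0\neq1$ is a fundamental discriminant and all primes dividing $2d$ split in $\mathbb Q(\sqrt{D_0})$, then $|D_0|$ is square-free, $|D_0|>1$, and $\chi_d(|D_0|)=1$. Indeed, $D_0$ is odd and is the square of a unit modulo $d$, and $\chi_d$ is even.

### 5.1. Imaginary quadratic fields

Apart from the condition at $2$, the next lemma is the theorem of [BRR]. We include a proof because we also need that prime.

**Lemma 5.1.** *Let $\ell$ be an odd prime and $24\mid M$. There is an imaginary quadratic field $K$ with $\ell\nmid h_K$ in which every prime factor of $M$ splits.*

*Proof.* For $\ell=3$, Nakagawa and Horie [NH] show that $3\nmid h(D)$ for a positive proportion of the fundamental $D<0$ with $D\equiv1\pmod M$.

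Let $\ell\ge5$ and $e=v_\ell(\varphi(M))+1$. Choose a prime $p\nmid M\ell$ whose Frobenius in $\mathbb Q(\mu_{M\ell^e},J_1(M)[\ell^e])$ is a complex conjugation. Complex conjugation has trace zero on the Tate module of $J_1(M)$. Hence
$$\#X_1(M)(\mathbb F_p)\equiv p+1\equiv0\pmod{\ell^e}.$$

The cusps rational over $\mathbb F_p$ correspond to the real cusps. These are the cusps $a/c$ with $\gcd(c,M)\in\{1,2,M/2,M\}$. There are $\varphi(g)\varphi(M/g)/2$ cusps with $\gcd(c,M)=g$, so there are $3\varphi(M)/2$ real ones. Therefore
$$v_\ell\big(\#Y_1(M)(\mathbb F_p)\big)=v_\ell(\varphi(M)). \tag{5.1}$$

An elliptic curve over $\mathbb F_p$ with a point of order $M$ has Frobenius trace $t\equiv p+1\equiv0\pmod M$. Its ring of $\mathbb F_p$-endomorphisms is an order in $K=\mathbb Q(\sqrt{t^2/4-p})$. Since $t^2/4-p\equiv1\pmod M$, every prime factor of $M$ splits in $K$. In particular, the curve has only the automorphisms $\pm1$ over $\mathbb F_p$.

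The Picard group of the order acts freely on the curves with this trace and endomorphism ring [Wat, Theorem 4.5], and its order is divisible by $h_K$. The action can be realized by isogenies of degree prime to $M$. It thus preserves the number of rational points of order $M$, which is a multiple of $\varphi(M)$. Each orbit therefore contributes a multiple of $h_K\varphi(M)/2$ to $\#Y_1(M)(\mathbb F_p)$. By (5.1), one of these fields has $\ell\nmid h_K$. ∎

*Proof of Theorem 1.1 for negative discriminants.* By Lemma 5.1, there is $D_0<0$ with $\ell\nmid h(D_0)$ such that the primes in $S$ and those dividing $6\ell d$ split in $\mathbb Q(\sqrt{D_0})$. Let $p$ be an odd prime that is inert in this field. Apply Theorem 1.3 (ii) with
$$f=12\mathscr H_{p,p},\qquad\mathfrak a=3\ell\mathbb Z,\qquad n_0=|D_0|,\qquad M=96\,p\,d\,\ell\prod_{v\in S}v.$$
This is allowed, since $c(n_0)=24h(D_0)\notin\mathfrak a$ by (2.1).

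For $D\in\mathcal D$, the number $-D$ is a fundamental discriminant. Each prime dividing $M$ behaves in $\mathbb Q(\sqrt{-D})$ as it does in $\mathbb Q(\sqrt{D_0})$. Moreover, $c(Dm^2)$ is a multiple of $24h(-D)$, so $\ell\nmid h(-D)$. ∎

### 5.2. Real quadratic fields

We use Cohen's series and $\ell$-adic $L$-functions, following Ono [On].

*Proof of Theorem 1.1 for positive discriminants.* Put $k=\ell-1$ and $M=8\ell d\prod_{v\in S}v$. By von Staudt's theorem, $v_\ell(\zeta(1-k))=-1$. For fundamental $D>1$ prime to $\ell$, the value $L(1-k,\chi_D)$ is $\ell$-integral. By (2.2), there is an integer $C$ with $v_\ell(C)=1$ such that
$$f=\sum c(n)q^n:=C\sum_{n\sim_M1}H(k,n)q^n$$
has integer coefficients.

We claim that $\ell^2\nmid c(n_0)$ for some non-square $n_0$. Suppose not, and write $f\theta=\sum a(n)q^n$. This form has weight $k+1$ and character $\chi_{-4}$.

Choose a prime $p\equiv3\pmod4$, not dividing $M$, which is a primitive root modulo $\ell^2$. By Subsection 2.3 and Chebotarev's theorem, there is another prime $p'\equiv3\pmod4$ with $T_{p'}\equiv T_p\pmod{\ell^2\mathbb T}$. Since $pp'$ is not a sum of two squares,
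$$0\equiv a(pp')\equiv\phi(T_p^2)=a(p^2)-p^ka(1)\pmod{\ell^2}.$$
The only representations of $p^2$ as a sum of two squares are the trivial ones. So (2.2) gives
$$a(p^2)\equiv c(p^2)=c(1)\,(1+p^{2k-1}-p^{k-1})\pmod{\ell^2}.$$
As $a(1)=c(1)$ is prime to $\ell$, we obtain $\ell^2\mid(1-p^k)(1-p^{k-1})$. By the choice of $p$, this product has $\ell$-adic valuation one. This contradiction proves the claim. A Hecke congruence of this type is also the basis of Bruinier's method [Br].

Apply Theorem 1.3 (ii) with $\mathfrak a=\ell^2\mathbb Z$, replacing $M$ by a sufficiently high power. Each $D\in\mathcal D$ with $D>1$ is a fundamental discriminant, and every prime dividing $M$ splits in $\mathbb Q(\sqrt D)$. By (2.2), $L(1-k,\chi_D)$ is an $\ell$-adic unit.

Let $\varepsilon_D$ be the fundamental unit. The Kummer congruence and the $\ell$-adic class number formula [Was, Corollary 5.13 and Theorem 5.24] give
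$$L(1-k,\chi_D)\equiv L_\ell(1,\chi_D)=\pm\frac{2(\ell-1)}{\sqrt D}\cdot h(D)\cdot\frac{\log_\ell\varepsilon_D}{\ell}\pmod\ell.$$
All three factors on the right lie in $\mathbb Z_\ell$. Hence $\ell\nmid h(D)$. ∎

### 5.3. Elliptic curves

Let $N_E$ be the conductor of $E$, and put $\mathcal L(D)=L(E^D,1)/\Omega(E^D)\in\mathbb Q$, where $\Omega$ is the real period. We use three known results.

- **Friedberg–Hoffstein [FH].** Suppose that local conditions on $D$ at finitely many places force the root number of $E^D$ to be $+1$. Then infinitely many $D$ satisfying them have $\mathcal L(D)\neq0$.

- **Waldspurger [Wa1, Wa2]; see also [BaM].** Let $D_0$ be fundamental and prime to $2N_E$, with $\mathcal L(D_0)\ne0$. There is a cusp form $f=\sum c(n)q^n$ of weight $3/2$ with algebraic integer coefficients and $c(|D_0|)\ne0$. Its level divides a power of $2N_E$, and it is an eigenform of $T_{p^2}$ for $p\nmid2N_E$. If $D$ is fundamental and $D/D_0$ is a square at all places dividing $2N_E\infty$, then
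$$\frac{c(|D|)^2}{c(|D_0|)^2}=\frac{\mathcal L(D)}{\mathcal L(D_0)} \tag{5.2}$$
up to a root of unity and a power of $2$. Here we have used the comparison of periods in [Pa].

- **Kato [Ka, §14].** Suppose that $\mathcal L(D)\ne0$, that $\ell\nmid6N_ED$, and that the mod $\ell$ representation of $E^D$ is surjective. Then $E^D(\mathbb Q)$ and $\mathrm{Sha}(E^D)$ are finite, and $v_\ell(\#\mathrm{Sha}(E^D))\le v_\ell(\mathcal L(D))$.

*Proof of Theorem 1.2.* If all primes dividing $2N_Ed$ split in $\mathbb Q(\sqrt D)$, then the root number of $E^D$ is $\operatorname{sgn}(D)$ times that of $E$. So there is such a discriminant $D_0\ne1$ with $\mathcal L(D_0)\ne0$. Let $f$ be the associated form.

By Serre's open image theorem, all but finitely many primes $\ell$ satisfy the following conditions: $\ell\nmid6N_ED_0$, both $c(|D_0|)$ and $\mathcal L(D_0)$ are units above $\ell$, and the mod $\ell$ representation of $E$ is surjective. Surjectivity passes to every quadratic twist, since $\mathrm{SL}_2(\mathbb F_\ell)$ is perfect and twisting preserves the determinant.

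Fix such an $\ell$ and a prime $\lambda\mid\ell$. Apply Theorem 1.3 (ii) with $\mathfrak a=\lambda$, $n_0=|D_0|$, and $M$ a sufficiently high power of $2N_Ed\ell$.

For $D\in\mathcal D$, the Hecke relations show that $c(Dm^2)$ is an algebraic integer multiple of $c(D)$ when $\gcd(m,M)=1$. Hence $c(D)\notin\lambda$. The number $D'=\operatorname{sgn}(D_0)D$ is a fundamental discriminant prime to $\ell$, and $\mathcal L(D')$ is an $\ell$-adic unit by (5.2). Kato's theorem completes the proof. ∎

## 6. Further questions

1. Does Theorem 1.1 hold for imaginary $F$? For $F=\mathbb Q(i)$ and $D>0$, this concerns the discriminants that occur in the negative Pell equation. The sum $\sum_tc(y^2-dt^2)$ is then infinite.
2. Can the ramified primes be required to split in two different real quadratic fields at once?
3. Is there a bound, polynomial in the level, for the least square index in Proposition 3.2? It would be a step towards a power lower bound for every large $X$.
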